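# Splitting embedded cobordisms into half-handles in every positive codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodzik and Powell proved that an embedded cobordism $\Omega^{n+1}\subset Z\times[0,1]$ of manifolds with boundary splits into an ordered sequence of left and right product cobordisms, together with handles of index $0$ and $n+1$. They assume that the codimension is at least two and that neither $\Omega$ nor its ends have closed components. In codimension one they left open both the ordering and the splitting of the handles of index $1$ and $n$. We prove the full theorem in codimension one, for all $n\ge1$. In every positive codimension we also remove the handles of index $0$ and $n+1$, weaken the hypothesis on components to a necessary one, and count the resulting half-handles exactly. The splitting has $2n+2$ product pieces, and this number is optimal.

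## 1. Introduction

### 1.1. Setting

Everything is smooth. Let $Z$ be a closed $m$-manifold and put $X=Z\times[0,1]$. An *embedded cobordism* is a compact $(n+1)$-dimensional submanifold with corners $\Omega\subset X$ such that
$$\partial\Omega=\Sigma_0\cup Y\cup\Sigma_1,\qquad \Sigma_i=\Omega\cap(Z\times\{i\}).$$
Here $Y$ is a cobordism from $\partial\Sigma_0$ to $\partial\Sigma_1$, and both $\Omega$ and $Y$ are transverse to $\partial X$. We assume that $n\ge1$ and that the codimension $d=m-n$ is at least $1$.

A *height function* is a function $F\colon X\to[0,1]$ with $dF$ nowhere zero and $F^{-1}(i)=Z\times\{i\}$ for $i=0,1$. The projection is an example. We write $f=F|_\Omega$.

Following [KM, BNR, BP], we call $F$ *Morse* if the critical points of $f$ and of $f|_Y$ are nondegenerate and every critical point of $f|_Y$ is a critical point of $f$. By the critical points of a Morse height function we mean those of $f$. A critical point of index $k$ has one of three types:

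- $I_k$ (*interior*, $0\le k\le n+1$): it is not on $Y$.
- $S_k$ (*boundary stable*, $1\le k\le n+1$): it is on $Y$ and has index $k-1$ for $f|_Y$.
- $U_k$ (*boundary unstable*, $0\le k\le n$): it is on $Y$ and has index $k$ for $f|_Y$.

A slab between two regular levels of $f$ that contains only boundary stable points is a *left product*: it is homeomorphic to a cylinder on its lower end. A slab that contains only boundary unstable points is a *right product*, a cylinder on its upper end [BP, Proposition 2.10].

We call a Morse height function *sorted* if its critical points have distinct values and their types occur, from bottom to top, in the order
$$I_0,\ U_0,\quad S_1,\ I_1,\ U_1,\quad\dots,\quad S_n,\ I_n,\ U_n,\quad S_{n+1},\ I_{n+1}.\tag{1}$$
Each type may occur any number of times, including zero.

Two height functions are *isotopic* if they are joined by a path $F_\tau$ of height functions. This is the same as moving $\Omega$ by an ambient isotopy fixed on $\partial X$: the flow $\Phi_\tau$ of $-\dot F_\tau\nabla F_\tau/|\nabla F_\tau|^2$ satisfies $F_\tau\circ\Phi_\tau=F_0$. The path is *nondegenerate* if $F_\tau$ is Morse for all but finitely many $\tau$. A nondegenerate path is what [BP] calls a homotopy through submersions.

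### 1.2. Previous results

Borodzik, Némethi and Ranicki proved a splitting theorem for abstract cobordisms [BNR] and an algebraic counterpart [BNR2]. For embedded cobordisms, the best results I know are due to Borodzik and Powell. Both assume that $\Omega$, $\Sigma_0$ and $\Sigma_1$ have no closed components.

- **Codimension $d\ge2$** [BP, Theorem 6.12]. The projection, assumed Morse, is joined by a nondegenerate path to a height function whose critical points occur in the order (1) and whose interior critical points all have index $0$ or $n+1$.
- **Codimension $d=1$** [BP, Theorem 6.13]. The interior critical points of index $2,\dots,n-1$ can be split. Those of index $0,1,n,n+1$ remain, and stable and unstable points of equal index are not put in order. For $n\le2$, which includes cobordisms of Seifert surfaces in $S^3$, no critical point is split.

Later work gives a converse to the local splitting move [BM] and extends embedded Morse theory to immersions [BPT]. It is also classical that finger moves expel interior critical points through the boundary; see [Ka, Lemma 3.2]. That construction gives neither the order (1) nor the counts below.

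### 1.3. New results

Consider the following condition on a Morse height function.

> **(H)** Every component of $\Omega$ that contains a critical point meets $Y$.

The hypothesis of [BP] implies (H), because a component that misses $Y$ is either closed or bounded by closed components of $\Sigma_0\cup\Sigma_1$. Condition (H) allows $\Sigma_0$ and $\Sigma_1$ to have closed components.

**Theorem A.** *Let $n\ge1$ and $d\ge1$. Let $F$ be a Morse height function satisfying (H), with $c_k$, $s_k$, $u_k$ critical points of types $I_k$, $S_k$, $U_k$.*

*(a) $F$ is joined by a nondegenerate path to a sorted Morse height function in which each point of type $I_k$, $1\le k\le n$, has been replaced by exactly one point of type $S_k$ and one of type $U_k$. The numbers of critical points are otherwise unchanged.*

*(b) $F$ is isotopic to a sorted Morse height function $G$ with no interior critical points, and with*
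$$\begin{aligned}u_k(G)&=u_k+c_k\quad(0\le k\le n-1),&\qquad u_n(G)&=u_n+c_n-c_{n+1},\\ s_k(G)&=s_k+c_k\quad(2\le k\le n+1),& s_1(G)&=s_1+c_1-c_0.\end{aligned}$$
*In particular, regular levels of $G$ cut $\Omega$ into $2n+2$ consecutive pieces*
$$\Omega=\Omega_0\cup\Omega_{1/2}\cup\Omega_1\cup\dots\cup\Omega_n\cup\Omega_{n+1/2},$$
*where $\Omega_k$ is a right product containing only points of type $U_k$, and $\Omega_{k-1/2}$ is a left product containing only points of type $S_k$.*

Composing with a diffeomorphism of $[0,1]$ puts the cutting levels at any prescribed increasing sequence of values. So part (a) contains the main theorem of [BP] and extends its exact conclusion to codimension one. This includes the case $Z=S^3$, $n=2$, which is excluded from the application to Seifert forms at the end of [BP].

Part (b) removes the remaining handles. It asserts an isotopy, and I do not claim that this further path is nondegenerate. Up to isotopy, (H) is necessary for (b), since every Morse height function without interior critical points satisfies (H).

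The proof rests on a rearrangement theorem. In codimension one, [BP, Theorem 4.9] gives only the ordering by index.

**Theorem B.** *For every $d\ge1$, any Morse height function is joined to a sorted one by a path of Morse height functions that all have the same critical points, of the same types.*

The numbers in Theorem A cannot be lowered in general.

**Theorem C.** *Let $n\ge1$, and let $Z$ be any nonempty closed manifold of dimension greater than $n$.*

*(a) There is a connected embedded cobordism with $Y\ne\emptyset$ that is not a composition of fewer than $2n+2$ left and right products, even abstractly.*

*(b) For any integers $c_1,\dots,c_n\ge0$ there is a connected embedded cobordism with $Y\neq\emptyset$, and a Morse height function with $c_k$ points of type $I_k$ and no other critical points, with the following property. Every Morse height function without interior critical points has at least $c_k$ points of type $S_k$ and at least $c_k$ of type $U_k$.*

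### 1.4. Method

In the model used in [BP], a boundary critical point has both an ascending and a descending membrane outside $\Omega$. Intersections of these membranes obstruct rearrangement in codimension one. We tilt the function slightly at the critical point, which allows a vector field with only one such membrane. After rearranging, we undo the tilt. This proves Theorem B.

The approach of [BP] is to make all interior critical points of index $1,\dots,n$ splittable at once. We show only that in a sorted function at least one of them is splittable. We split it, sort again, and repeat. Geometrically, a point of type $S_1$ punctures a level set, and sorting carries the puncture down into closed level components that could not be reached before. At the end, each interior minimum absorbs one puncture, and dually for maxima.

## 2. Preliminaries

**Normal forms.** By the embedded Morse lemma [BP, Lemma 2.17], a critical point $p$ is the centre of coordinates on $X$ of the following kind, with $w\in\mathbb R^d$.

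For type $I_k$, with $a\in\mathbb R^k$ and $b\in\mathbb R^{n+1-k}$:
$$\Omega=\{w=0\},\qquad F=F(p)-|a|^2+|b|^2+w_1.\tag{2}$$
For a boundary point:
$$\Omega=\{w=0,\ t\ge0\},\qquad F=F(p)-|a|^2+|b|^2+\sigma t^2+w_1.\tag{3}$$
For $U_k$ we have $\sigma=1$, $a\in\mathbb R^k$, $b\in\mathbb R^{n-k}$. For $S_k$ we have $\sigma=-1$, $a\in\mathbb R^{k-1}$, $b\in\mathbb R^{n+1-k}$.

**Reversal.** Turning $X$ upside down and replacing $F$ by $1-F$ exchanges $I_k$ with $I_{n+1-k}$, and $S_k$ with $U_{n+1-k}$.

**Distinct values.** Adding small multiples of bump functions that equal $1$ near the critical points makes the critical values distinct. This is a path of Morse height functions with fixed critical points and types.

**Existence.** Every embedded cobordism has a Morse height function isotopic to the projection. To see this, perturb the projection so that $f$ and $f|_Y$ have nondegenerate critical points and $df\ne0$ on $Y$.

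Near a critical point of $f|_Y$, take coordinates $(x,t,w)$ with $\Omega=\{t\ge0,w=0\}$ and $f=q(x)+\sigma t$, where $q=f|_Y$ and $\sigma=\pm1$. By tilting the $w_1$-axis we may assume $\partial F/\partial w_1>0$. Choose a compactly supported function $\varrho$ with $\varrho(t)=t-t^2$ near $0$ and $\varrho'(t)<1$ for $t>0$. Subtract $\sigma\psi(x,w)\,\delta\varrho(t/\delta)$ from $F$, where $\psi$ is a bump function equal to $1$ near $0$.

For small $\delta$, the $w_1$-derivative stays positive along the linear homotopy. The function $f|_Y$ is unchanged, and no critical point appears in $t>0$. Near the origin $f$ becomes $q(x)+\sigma t^2/\delta$, as required.

## 3. Rearrangement

**Proposition 3.1.** *Let $F$ be Morse, and let $\alpha<\beta$ be regular values of $f$. Suppose that $W=F^{-1}[\alpha,\beta]$ contains exactly two critical points $p,q$, of indices $k,l$, with $F(p)<F(q)$. Assume one of the following:*

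1. *$l<k$;*
2. *$l=k$, and $p$ is boundary unstable or $q$ is boundary stable.*

*Then there is a path of Morse height functions from $F$ to a function $G$ with $G(q)<G(p)$. The path is constant outside $W$ and has fixed critical points and types.*

*Proof.* **Step 1: tilting.** Around each of $p,q$ that lies on $Y$, take a small ball of radius $r$ in the chart (3). These balls are to be disjoint and to lie in the interior of $W$. Let $\psi\ge0$ be a radial, radially nonincreasing function supported in the ball and equal to $1$ near its centre. For $0<\delta\le1$ put $\psi_\delta(x)=\psi(x/\delta)$. Define
$$E=F+\varepsilon\sigma t\psi,\qquad F^\delta=F+\varepsilon\sigma t(\psi-\psi_\delta)$$
in the balls, and $E=F^\delta=F$ elsewhere.

We have $\partial_{w_1}F=1$, and $|t\,\partial_{w_1}\psi_\delta|\le r\sup|d\psi|$ for every $\delta$. So we can fix $\varepsilon>0$ so small that $E$ and all the $F^\delta$ are height functions, $W=E^{-1}[\alpha,\beta]$, and $\varepsilon\sup|d\psi|\le1$.

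For $t>0$ we have $\psi\ge\psi_\delta$ and $\partial_t\psi_\delta\le0$. Therefore
$$\begin{aligned}\sigma\,\partial_tE&=2t+\varepsilon t\,\partial_t\psi+\varepsilon\psi\ \ge\ t>0,\\ \sigma\,\partial_tF^\delta&=2t+\varepsilon t\,\partial_t\psi+\varepsilon(\psi-\psi_\delta)-\varepsilon t\,\partial_t\psi_\delta\ \ge\ t>0.\end{aligned}$$
Thus no critical points are created in $\Omega\setminus Y$. All these functions agree with $F$ on $Y$, and $F^\delta=F$ near $p$ and $q$. We conclude:

> $(*)$ The $F^\delta$ are Morse height functions with the same critical points and types as $F=F^1$. Moreover $F^\delta=E$ outside the supports of the functions $\psi_\delta$.

At a boundary point $p$ or $q$, the function $E|_\Omega$ has nonzero normal derivative. This is the kind of boundary singularity studied in [Ha, La].

**Step 2: a vector field.** Near each of $p,q$ put
$$\xi=\begin{cases}-a\,\partial_a+b\,\partial_b+|w|^2\,\partial_{w_1}&\text{at an interior point},\\ -a\,\partial_a+b\,\partial_b+\sigma(t^2+|w|^2)\,\partial_t&\text{at a boundary point}.\end{cases}$$
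The first formula is Sharpe's [Sh], as used in [BP]. The second is the same model for the submanifold $Y$, with its distinguished normal direction taken along $\Omega$.

In the two cases, $\xi E$ equals
$$2|a|^2+2|b|^2+|w|^2\qquad\text{and}\qquad 2|a|^2+2|b|^2+(t^2+|w|^2)(\varepsilon+2t).$$
Both are positive on a punctured neighbourhood of the origin. Both fields are tangent to $\Omega$, and the second is tangent to $Y$.

At every other point of $W$, the restriction of $E$ to the stratum through that point ($Y$, $\Omega\setminus Y$ or $X\setminus\Omega$) is regular. A partition of unity therefore extends $\xi$ to a field on $W$ that is tangent to $\Omega$ and $Y$ and satisfies $\xi E>0$ off $\{p,q\}$. Its flow preserves the three strata. In each time direction, a trajectory either reaches $\partial W$ or converges to $p$ or $q$.

Let $A$ be the set of points that converge to $p$ in backward time, and $B$ the set of points that converge to $q$ in forward time. Write $w'=(w_2,\dots,w_d)$. Near $p$ and $q$ respectively, these sets are as follows.

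| | interior point | boundary point |
|---|---|---|
| $A$ | $a=0,\ w'=0,\ w_1\ge0$ | $a=0,\ w=0,\ \sigma t\ge0$ |
| $B$ | $b=0,\ w'=0,\ w_1\le0$ | $b=0,\ w=0,\ \sigma t\le0$ |

In particular, $A\subset\Omega$ if $p$ is boundary unstable, and $B\subset\Omega$ if $q$ is boundary stable.

**Step 3: general position.** Let $L$ be a level of $E$ strictly between $p$ and $q$. Put $\Sigma=L\cap\Omega$ and $N=L\cap Y$. The sets $A_L=A\cap L$ and $B_L=B\cap L$ are compact discs or empty, since the flow carries them from levels close to $p$ and $q$. They meet the strata of $L$ in submanifolds of the following dimensions, where a negative dimension means the empty set.

| | $N$ (dimension $n-1$) | $\Sigma\setminus N$ (dimension $n$) | $L\setminus\Sigma$ (dimension $m$) |
|---|---|---|---|
| $A_L$, $p$ of type $I_k$ | $\emptyset$ | $n-k$ | $n-k+1$ |
| $A_L$, $p$ of type $S_k$ | $n-k$ | $\emptyset$ | $n-k+1$ |
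| $A_L$, $p$ of type $U_k$ | $n-k-1$ | $n-k$ | $\emptyset$ |
| $B_L$, $q$ of type $I_l$ | $\emptyset$ | $l-1$ | $l$ |
| $B_L$, $q$ of type $S_l$ | $l-2$ | $l-1$ | $\emptyset$ |
| $B_L$, $q$ of type $U_l$ | $l-1$ | $\emptyset$ | $l$ |

In case 1, the sums of the dimensions in the three columns are at most $n-2$, $n-2$ and $n$. In case 2, the sums in the first two columns are at most $n-2$ and $n-1$, and one of the two sets in the last column is empty. Recall that $m\ge n+1$. So in each stratum that both sets meet, the sum is less than the dimension of the stratum.

It follows that there is an isotopy $h_\tau$ of the triple $(L,\Sigma,N)$, starting at the identity, with $h_1(A_L)\cap B_L=\emptyset$. To construct it, treat $N$, $\Sigma\setminus N$ and $L\setminus\Sigma$ in turn. At each stage the intersection in the current stratum is compact, because the earlier strata have been cleared. Choose finitely many vector fields on $L$ that are tangent to $\Sigma$ and $N$, vanish near the earlier strata, and span the tangent spaces of the current stratum along this compact set. By Sard's theorem, the time-one flow of a generic small linear combination removes the intersections in that stratum near this set. By compactness it creates none elsewhere in that stratum.

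Insert this isotopy into the flow in a thin slab just below $L$, as in [Mi, Lemma 4.7]. Explicitly, the flow of $\xi/(\xi E)$ identifies the slab with $(L,\Sigma,N)\times[0,1]$. Push this normalized field forward by $(x,\tau)\mapsto(h_\tau(x),\tau)$, with $h_\tau$ stationary near both ends, and multiply it by the original function $\xi E$.

The new field, still called $\xi$, has all the properties listed in Step 2. In addition, $A_L\cap B_L=\emptyset$.

**Step 4: exchanging the values.** We follow [Mi, Theorem 4.1]. Choose $\mu\colon L\to[0,1]$ equal to $0$ near $A_L$ and to $1$ near $B_L$, and extend it to be constant on the trajectories that cross $L$. Every other point of $W$ converges forward to $p$ or backward to $q$. Set $\mu=0$ in the first case and $\mu=1$ in the second.

We claim that $\mu=0$ near $p$. Otherwise there are points $x_j\to p$ whose trajectories cross $L$ at points $y_j\to y\notin A_L$. The backward trajectory of $y$ is a compact arc that reaches level $\alpha$ and misses $p$. The backward trajectories of the $y_j$ converge to this arc, which contradicts $x_j\to p$. Similarly $\mu=1$ near $q$. Invariance under the flow now shows that $\mu$ is smooth on $W$.

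Choose increasing diffeomorphisms $\lambda_p,\lambda_q$ of $[\alpha,\beta]$ that equal the identity near the endpoints. We require that $\lambda_p$ be a translation near $E(p)$, that $\lambda_q$ be a translation near $E(q)$, and that $\lambda_q(E(q))<\lambda_p(E(p))$. Put
$$E_\tau=(1-\tau)E+\tau\big[(1-\mu)\,\lambda_p\circ E+\mu\,\lambda_q\circ E\big]$$
on $W$, and $E_\tau=E$ outside $W$. Since $\xi\mu=0$, we have $\xi E_\tau>0$ on $W\setminus\{p,q\}$. Also, $E_\tau-E$ is locally constant on an open neighbourhood $V$ of $\{p,q\}$ that does not depend on $\tau$.

**Step 5: undoing the tilt.** Choose $\delta$ so small that the supports of the $\psi_\delta$ lie in $V$. Put
$$G_\tau=F^\delta+(E_\tau-E).$$
On $V$, this differs from $F^\delta$ by a locally constant function. Off the supports of the $\psi_\delta$ it equals $E_\tau$. There, the inequality $\xi E_\tau>0$ shows that $G_\tau$, $G_\tau|_\Omega$ and $G_\tau|_Y$ are regular at all points of $W\setminus\{p,q\}$.

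Hence every $G_\tau$ is a Morse height function with the same critical points and types as $F$, and $G_1(q)<G_1(p)$. Finally, $(*)$ joins $F$ to $G_0=F^\delta$. ∎

**Proof of Theorem B.** Make the critical values distinct. If the function is not sorted, there are consecutive critical points, $p$ below $q$, whose types are in the wrong order. Then either $q$ has smaller index than $p$, or the pair of types of $(p,q)$ is $(U_k,I_k)$, $(U_k,S_k)$ or $(I_k,S_k)$. Proposition 3.1 applies in every case, and it lowers the number of wrongly ordered pairs by one. Repeat until none is left. ∎

## 4. Splitting one critical point

Call a point of $\Omega$ *accessible* if it can be joined to $Y$ by a path in its own level set of $f$.

The next lemma is known: see [BNR, Theorem 3.1] and, for the embedded case, [BP, Theorem 6.1]. We include a short proof, based on their local model, to make clear that it holds for $d=1$ and for $n=1$.

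**Lemma 4.1.** *Let $F$ be Morse. Let $z$ be an accessible point of type $I_k$, $1\le k\le n$, that is the only critical point on its level. Then there is a nondegenerate path, supported near an arc in $\Omega$ from $z$ to $Y$, that replaces $z$ by one point of type $S_k$ and one of type $U_k$. The other critical points are unchanged.*

*Proof.* **Coordinates.** Near $z$ the level set is the cone $|a|=|b|$, and elsewhere it is a manifold with boundary on $Y$. So there is an embedded arc $\gamma$ in the level set that starts along a ray of the cone and meets $Y$ only at its other end, transversally. Rotate the coordinates so that the ray is given by $a_1=b_1\ge0$, with all other coordinates zero.

Near $z$, define $x$ (close to $1$) and $y$ by $1-x^2=b_1+a_1$ and $y=b_1-a_1$. Let $v\in\mathbb R^{n-1}$ denote the remaining coordinates. Then
$$f=f(z)+(1-x^2)y+Q(v),\tag{4}$$
where $Q$ is a nondegenerate quadratic form of index $k-1$.

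The normal bundle of an arc is trivial. So we can extend $x$ and $v$ to a neighbourhood of $\gamma$ in such a way that:

- $x$ maps $\gamma$ diffeomorphically onto $[0,1]$, and $v=0$ on $\gamma$;
- $x$ is a defining function for $Y$ near the end of $\gamma$;
- $(x,v)$ are local coordinates on the level set along $\gamma\setminus\{z\}$.

Away from $z$, define $y$ by (4). Then $(x,y,v)$ are coordinates on $\Omega$ near $\gamma$.

Choose a vector field $\nu$ along $\gamma$, nowhere tangent to $\Omega$, with $dF(\nu)>0$ at $z$. After adding a large multiple of $\nabla f$, we have $dF(\nu)>0$ along all of $\gamma$. Extend the coordinates to $(x,y,v,w)$ on $X$, with $\partial_{w_1}=\nu$ along $\gamma$. For small $\eta>0$ we obtain a box
$$-\eta<x<1+\eta,\qquad |y|,\ |v|,\ |w|<\eta.$$
In this box $\Omega=\{x\ge0,w=0\}$, formula (4) holds on $\Omega$, and $\partial_{w_1}F$ has a positive lower bound.

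**The deformation.** Choose the following functions.

- A function $\chi\ge0$ with $\chi(0)>1$ and $-1<\chi'\le0$, vanishing on $[(1+\eta/2)^2,\infty)$.
- An odd function $\rho$ with $\rho(y)=y-y^3/3$ on $[0,1]$, nonincreasing on $[1,\infty)$, and zero on $[2,\infty)$. Put $\rho_\delta(y)=\delta\rho(y/\delta)$, so that $0\le\rho_\delta(y)/y\le1$.
- A bump function $\psi(v)$, supported in $|v|<\eta$ and equal to $1$ near $0$.
- A cutoff $\kappa(x,w)$, equal to $1$ on $\{x\ge0,w=0\}$ and zero if $x\le-\eta/2$ or $|w|\ge\eta/2$.

For $\tau\in[0,1]$ put
$$F_\tau=F-\tau\,\kappa(x,w)\,\chi(x^2)\,\psi(v)\,\rho_\delta(y).$$
For small $\delta$ the change is compactly supported in the box, and its $w_1$-derivative is $O(\delta)$. So every $F_\tau$ is a height function.

Let $f_\tau=F_\tau|_\Omega$. On the support of $d\psi$ we have $\partial_vf_\tau=dQ+O(\delta)$, and elsewhere $\partial_vf_\tau=dQ$. So for small $\delta$, all critical points of $f_\tau$ and $f_\tau|_Y$ in the box have $v=0$. Near $v=0$,
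$$\partial_xf_\tau=-2x\big(y+\tau\chi'(x^2)\rho_\delta(y)\big),\qquad \partial_yf_\tau=1-x^2-\tau\chi(x^2)\rho_\delta'(y).$$
The bracket in the first formula has the sign of $y$.

A critical point with $x>0$ must therefore satisfy $y=0$ and $x^2+\tau\chi(x^2)=1$. The left side is strictly increasing in $x$. So there is exactly one such point if $\tau\chi(0)<1$, and none otherwise. At this point $\partial_x^2f_\tau=0$ and $\partial_x\partial_yf_\tau\ne0$, so it has type $I_k$.

On $x=0$ we have $\partial_xf_\tau=0$, so every critical point of $f_\tau|_Y$ is critical for $f_\tau$. These points are the solutions of $\tau\chi(0)\rho_\delta'(y)=1$. There are none if $\tau\chi(0)<1$. If $\tau\chi(0)>1$ there are exactly two, $y=\pm y_0$ with $0<y_0<\delta$.

At these two points the mixed second derivatives vanish, $\partial_y^2f_\tau$ has the sign of $y$, and $\partial_x^2f_\tau$ has the sign of $-y$. So $y_0$ gives a point of type $S_k$, and $-y_0$ gives one of type $U_k$. The function $F_\tau$ is Morse except at $\tau=1/\chi(0)$. ∎

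## 5. Finding an accessible critical point

Let $F$ be Morse. Fix a vector field $\zeta$ on $\Omega$ that is tangent to $Y$ and satisfies $\zeta f>0$ away from the critical points. We take it to be $-a\partial_a+b\partial_b$ in the charts (2), and $-a\partial_a+b\partial_b+\sigma t\partial_t$ in the charts (3).

Let $C$ be a component of a regular level $f^{-1}(\ell)$, with $C\cap Y=\emptyset$. We say that $C$ is *capped above* if the component of $f^{-1}[\ell,1]$ containing $C$ misses $Y$ and meets level $\ell$ only in $C$. We define *capped below* in the same way, using $f^{-1}[0,\ell]$.

**Lemma 5.1.** *Either $C$ is capped above, or some forward trajectory from $C$ converges to a point of type $S_1$ or of type $I_k$ with $1\le k\le n$.*

*Either $C$ is capped below, or some backward trajectory from $C$ converges to a point of type $U_n$ or of type $I_k$ with $1\le k\le n$.*

*Proof.* By reversal it suffices to prove the first statement. If all trajectories from $C$ reach level $1$, they sweep out a cylinder that caps $C$.

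Otherwise, let $p$ be a lowest critical point to which one of them converges. For $\ell\le\ell'<f(p)$, the flow carries $C$ onto a component $C'$ of $f^{-1}(\ell')$ that misses $Y$. Take $\ell'$ close to $f(p)$, and let $P$ be the set of points of level $\ell'$ that flow to $p$. Then $P$ meets $C'$.

If $p$ is boundary unstable, then $P\subset Y$, which is impossible. If $p$ has type $S_k$ with $k\ge2$, then $P$ is a hemisphere of dimension $k-1\ge1$. It is connected and meets $Y$, which is again impossible. Type $I_0$ is excluded because $P\neq\emptyset$.

If $p$ has type $I_{n+1}$, then $P$ is an $n$-sphere and equals $C'$. In that case the trajectories from $C$, together with $p$, form a ball that caps $C$. The remaining types are those in the statement. ∎

**Proposition 5.2.** *Let $F$ be sorted and satisfy (H). If there are interior critical points with index in $\{1,\dots,n\}$, then at least one of them is accessible.*

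*Proof.* Choose regular values $\alpha<\beta$ such that $M=f^{-1}[\alpha,\beta]$ contains exactly the critical points whose types run from $I_1$ to $I_n$ in (1). The boundary critical points in $M$ then have type $S_k$ with $k\ge2$, or type $U_k$ with $k\le n-1$.

Let $R\subset M$ be the set of accessible points. Suppose, for a contradiction, that $R$ contains no interior critical point. We show that $R$ is open and closed in $M$.

*$R$ is closed.* By the normal forms, level sets are locally path connected. They are compact, so each has finitely many components, and these are compact and path connected.

Let $x\in M\setminus R$, and let $C$ be the component of its level set that contains it. Then $C\cap Y=\emptyset$. Choose an open neighbourhood $O$ of $C$ in $\Omega$ whose closure misses $Y$ and the other components of that level. The frontier of $O$ is compact and misses the level, so it misses all nearby levels. A level path that starts near $x$ therefore stays in $O$ and cannot reach $Y$.

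*$R$ contains a neighbourhood of $Y\cap M$ in $M$.* Near a regular point of $Y$, there is a half-space chart in which $f$ is one of the coordinates along the boundary, and the claim is clear.

Near a point of type $S_k$ with $k\ge2$, the variable $a$ in (3) has positive dimension. We can rotate $(a,t)$ within $t\ge0$ until $t=0$, keeping $b$ and $|a|^2+t^2$ fixed. This gives a level path to $Y$. Near a point of type $U_k$ with $k\le n-1$, rotate $(b,t)$ instead.

*$R$ is open.* Let $x\in R\setminus Y$. Follow a level path from $x$ towards $Y$, and stop just before it first meets $Y$. By the previous step we may stop at a point $x'$ in the interior of $R$ relative to $M$.

This path lies in $R\setminus Y$, so by assumption it contains no critical point. The flow of $\zeta/(\zeta f)$ identifies a neighbourhood of the path with the product of a connected open subset of the level and an interval. So every point of $M$ near $x$ is joined, in its own level, to a point near $x'$. It therefore lies in $R$.

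Now let $z\in M$ be an interior critical point, and let $M_0$ be its component in $M$. Since $z\notin R$, the set $M_0$ misses $R$, and hence misses $Y$.

Above $\beta$ there are only points of types $U_n$, $S_{n+1}$, $I_{n+1}$. Below $\alpha$ there are only points of types $I_0$, $U_0$, $S_1$. Since $n\ge1$, Lemma 5.1 shows that every component of $M_0\cap f^{-1}(\beta)$ is capped above, and every component of $M_0\cap f^{-1}(\alpha)$ is capped below.

The union of $M_0$ with these caps is a component of $\Omega$. It contains $z$ and misses $Y$, which contradicts (H). ∎

**Proof of Theorem A(a).** Sort $F$ by Theorem B. If there is an interior critical point with index in $\{1,\dots,n\}$, Proposition 5.2 gives an accessible one. Split it by Lemma 4.1. The two new critical points lie in the same component of $\Omega$ as the old one, so (H) still holds. Sort again and repeat. The process ends after exactly $c_1+\dots+c_n$ splittings, and the concatenated path is nondegenerate. ∎

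## 6. Removing the interior minima and maxima

**Proposition 6.1.** *Let $F$ be Morse and satisfy (H), and suppose that all its interior critical points have index $0$ or $n+1$. Let $z$ be a point of type $I_0$. Then $F$ is isotopic to a Morse height function, again satisfying (H), in which $z$ and one point of type $S_1$ are replaced by a single point of type $U_0$. The other critical points are unchanged.*

*Proof.* Let $C$ be a small level sphere around $z$. If $C$ were capped above, the component of $\Omega$ containing $z$ would miss $Y$. So, by Lemma 5.1, some trajectory of $\zeta$ runs from $z$ to a point $p$ of type $S_1$. Its closure $\gamma$ is a smooth embedded arc. It is a ray in the chart at $z$, it is the $t$-axis in the chart at $p$, and it meets $Y$ only at $p$.

**A normal form along $\gamma$.** Near $z$, rotate and rename the coordinates on $\Omega$ as $(s,b)\in\mathbb R\times\mathbb R^n$, so that $\gamma$ is the nonnegative $s$-axis. Near $p$ use the coordinates $(s,b)$ with $s=1-t$.

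Shrink these two charts and, if necessary, reflect one $b$-coordinate at $p$. They then extend to tubular coordinates $(s,b)$ along $\gamma=[0,1]\times\{0\}$. Put $h(s)=f(s,0)$. Then $h'>0$ on $(0,1)$, and near both ends of $\gamma$ we have
$$f=h(s)+|b|^2.\tag{5}$$

Along the middle of the arc, replace $s$ by $h^{-1}(f-|b|^2)$. This function agrees with $s$ on $\gamma$ and wherever (5) already holds. It therefore gives new coordinates on a thinner tube.

So we may assume that (5) holds on a neighbourhood
$$T=[-\eta,1]\times\{|b|\le r\}$$
of $\gamma$ in $\Omega$. We may also assume that $T\cap Y=\{s=1\}$, that $T$ misses $\partial X$, and that $h(s)=f(z)+s^2$ for $|s|\le\eta$. The only critical points in $T$ are $z=(0,0)$ and $p=(1,0)$.

**Pushing the boundary to $z$.** Choose a radial, radially nondecreasing function $\varphi(b)$ that equals $0$ near $b=0$ and $1$ near $|b|=r$. Put
$$\Omega'=\Omega\setminus\{(s,b)\in T: s>\varphi(b)\}.$$

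Choose $\theta(s)\ge0$ equal to $1$ on $[0,1]$ and to $0$ near $-\eta$. The vector field $-\theta(s)(1-\varphi(b))\,\partial_s$ extends by zero to $\Omega$. Extend it further to a field on $X$ that vanishes near $\partial X$, and let $\Phi_\tau$ be its flow.

The map $\Phi_1$ carries each segment $[-\eta,1]\times\{b\}$ onto $[-\eta,\varphi(b)]\times\{b\}$. Hence $\Phi_1(\Omega)=\Omega'$. The height function $F\circ\Phi_1$ is isotopic to $F$, and its critical points on $\Omega$ correspond to those of $F$ on $\Omega'$.

Nothing has changed outside $T$. Inside $T$, the point $p$ has been removed, so $z$ is the only critical point of $f$ left. The new boundary in $T$ is the graph $s=\varphi(b)$, on which
$$f=h(\varphi(b))+|b|^2.$$
The radial derivative of this function is at least $2|b|$. So its only critical point is $b=0$, which is $z$.

Near $z$ we have $\Omega'=\{s\le0\}$ and $f=f(z)+s^2+|b|^2$. This is the normal form of type $U_0$. Thus $F\circ\Phi_1$ is Morse and has the stated critical points. It equals $F$ on all other components of $\Omega$, so (H) still holds. ∎

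**Proof of Theorem A(b).** Start from the function given by part (a). Apply Proposition 6.1 $c_0$ times. Each application replaces a pair of types $I_0,S_1$ by a point of type $U_0$. Then apply its reversal $c_{n+1}$ times. Each application replaces a pair of types $I_{n+1},U_n$ by a point of type $S_{n+1}$.

No interior critical points remain, and the numbers of boundary critical points are as stated. Sort the function by Theorem B, and cut at regular levels between consecutive types. ∎

## 7. Sharpness

Homology and cohomology have coefficients in $\mathbb Z/2$.

**Proof of Theorem C(a).** We use a cup-length argument of Lusternik–Schnirelmann type.

The torus $T^{n+1}$ embeds in $\mathbb R^{n+2}$ by repeated spinning, and hence in the interior of $X$. Let $\Omega$ be this torus minus an open ball. Then $\Sigma_0=\Sigma_1=\emptyset$ and $Y=S^n$.

Let $e_1,\dots,e_n\in H^1(\Omega)$ be the restrictions of $n$ of the standard generators of $H^1(T^{n+1})$. Their product is nonzero, because $H^n(T^{n+1},\Omega)=0$. Each $e_i$ restricts to zero on $Y$, because $Y$ bounds a ball in the torus.

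Suppose that $\Omega$ is a composition of cobordisms $W_1,\dots,W_J$, each a left or a right product. Put $P_j=W_1\cup\dots\cup W_j$ and $P_0=\emptyset$. Let $r_j$ be the number of pieces among the first $j$ that are not left products. We claim that, whenever $r_j\le n$,
$$(e_1\cdots e_{r_j})|_{P_j}=0.\tag{6}$$
The empty product is $1$, so (6) holds for $j=0$.

If $W_j$ is a left product, then $H^*(P_j)\to H^*(P_{j-1})$ is an isomorphism and $r_j=r_{j-1}$. So (6) persists.

Otherwise $W_j$ is a right product, so its homology relative to its upper end vanishes. Lefschetz duality and excision give
$$H^*\big(P_j,\ P_{j-1}\cup(Y\cap P_j)\big)=0.$$
By induction, $e_1\cdots e_{r_j-1}$ lifts to $H^*(P_j,P_{j-1})$. The class $e_{r_j}$ lifts to $H^*(P_j,Y\cap P_j)$. The product of these lifts lies in the zero group above. This proves (6).

Since $e_1\cdots e_n\ne0$ on $P_J=\Omega$, at least $n+1$ pieces are not left products. By reversal, at least $n+1$ pieces are not right products. These two sets of pieces are disjoint, so $J\ge2n+2$. ∎

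**Proof of Theorem C(b).** Up to homotopy, passing a boundary stable point does not change the sublevel set, and passing a point of type $U_k$ attaches a $k$-cell [BNR, Section 2]. So every Morse height function $G$ without interior critical points satisfies
$$u_k(G)\ge\dim H_k(\Omega,\Sigma_0).$$
By reversal and Lefschetz duality, it also satisfies
$$s_k(G)\ge\dim H_{n+1-k}(\Omega,\Sigma_1)=\dim H_k(\Omega,\Sigma_0\cup Y).$$

Let $\Sigma_0$ be a flat $n$-disc in $\mathbb R^{n+1}\subset\mathbb R^m$, inside a chart of $Z$. For each $k\in\{1,\dots,n\}$, choose $c_k$ small round $k$-dimensional hemispheres that meet $\Sigma_0$ exactly in their boundaries. Take all of them pairwise disjoint and away from $\partial\Sigma_0$.

Let $\Omega\subset Z\times[0,1]$ be the trace of the ambient surgeries along these discs. It is connected, and $Y=\partial\Sigma_0\times[0,1]$. The projection has $c_k$ points of type $I_k$ and no other critical points.

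Up to homotopy, $\Omega$ is obtained by attaching all the corresponding cells directly to $\Sigma_0$. Also $\Sigma_0\cup Y$ deformation retracts onto $\Sigma_0$. So both lower bounds equal $c_k$. ∎

**Remark (codimension zero).** The order (1) cannot always be achieved when $d=0$. In that case $df$ never vanishes, so one calls a critical point of $f|_Y$ stable or unstable according as $f$ decreases or increases into $\Omega$.

Let $\Omega$ be a spherical shell in a chart, together with a ball inside its cavity. Take any height function whose restriction to $Y$ is Morse. Its minimum over the closed cavity is attained only on the boundary of the cavity, at points of type $S_1$. Its minimum over the inner ball is strictly higher, and is attained at a point of type $U_0$. So the hypothesis $d\ge1$ is needed.
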